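\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Polynomial injections of low degree]{Constructions of equal values of polynomials, and the least degree of a polynomial injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{polynomial injection, pairing function, Pell equation, rational points}
\subjclass[2020]{Primary: 11D25, Secondary: 11D41, 14G05}

\begin{abstract}
We prove that the least degree of an injective polynomial map $\Z\times\Z\to\Z$ is four, and that no polynomial of degree at most four is injective on $k\times k$, for any field $k$ of characteristic zero. We also show that a cubic polynomial over $\Q$ whose leading form is not a multiple of a cube repeats values at the lattice points of every open sector, and that a general quintic polynomial in three variables is not injective on $k^3$.
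\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

H. Friedman asked whether some polynomial $f\in\Q[x,y]$ defines an injection $\Q\times\Q\to\Q$, and D. Zagier proposed $x^7+3y^7$ as a candidate (see \cite{Cor,Poo}). Poonen~\cite{Poo} showed that the Bombieri--Lang conjecture implies a positive answer. Earlier, Cornelissen~\cite{Cor} had reached the same conclusion from a four-term version of the $abc$ conjecture. Pasten~\cite{Pas} obtained an unconditional analogue in which $\Q$ is replaced by the set of rational points of an affine curve of genus one.

This note is about the opposite side of the problem: how small can the degree of a polynomial injection be? On $\N\times\N$ the answer is two, as Cantor's pairing function shows. The bijective case has been studied by Fueter and P\'olya~\cite{FuPo} and by Lew and Rosenberg~\cite{LeRo}, who excluded cubic and quartic bijections $\N\times\N\to\N$. On $\Z\times\Z$ a familiar substitution turns Cantor's function into an injection of degree four, and the question is whether a smaller degree will do. Counting does not decide this, for a cubic polynomial sends about $N^2$ lattice points into an interval of length about $N^3$. The closest result known to us is that of Dubickas and Novikas~\cite{DuNo}, who confirmed a conjecture of Ruzsa~\cite{Ruz} by proving that no cubic polynomial $g$ generates a Sidon sequence. This concerns the special polynomials $g(x)+g(y)$. We know of no treatment of arbitrary cubics over $\Z$, or of arbitrary quartics over $\Q$.

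We settle both cases. The tools, namely Pell's equation and the tangent construction on a cubic surface (see Segre~\cite{Seg}), are classical. To bring them into play we write the two unknown points as $c\pm tv$. Let $D_v$ denote differentiation along a constant vector $v$. If $\deg f\leq 4$, Taylor's formula gives
\begin{equation}\label{odd}
f(c+tv)-f(c-tv)=2t\left(D_vf(c)+\tfrac16\,t^2D_v^3f(c)\right).
\end{equation}
For fixed $v$ the second factor defines a surface of degree at most three. We choose $v$ tangent to the level curve of $f$ at a given point, so that this surface has a known point with $t=0$. The task is then to move off the plane $t=0$, and to do so for every $f$, however degenerate.

The paper is organized as follows. In Section~\ref{sec2} we treat cubic polynomials at lattice points, first in a sector and then in the whole plane, and we determine the least degree of an injection $\Z\times\Z\to\Z$. Section~\ref{sec3} deals with quartic polynomials over a field. In Section~\ref{sec4} we pass to quintics in three variables, where a conic bundle takes the place of the cubic surface. The last section lists the questions that remain.

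\section{First construction}\label{sec2}

Let $f\in\Q[x,y]$ have degree at most three. After clearing denominators we may assume that $f\in\Z[x,y]$. Let $F$ be its homogeneous part of degree three, which may be zero. For $c,e\in\Z^2$ put
\begin{equation}\label{data}
v=(f_y(c),-f_x(c)),\qquad L=D_eD_vf(c),\qquad A=D_vF(e),\qquad C=F(v).
\end{equation}
Since $D_vf(c)=0$, formula \eqref{odd} at the point $c+se$ reads
\[
f(c+se+tv)-f(c+se-tv)=2t\,(Ls+As^2+Ct^2).
\]
The substitution $s=-LCY^2$, $t=LXY$ turns the last factor into
\[
L^2CY^2\,(X^2+ACY^2-1).
\]
Hence every integer solution of
\begin{equation}\label{pell}
X^2+ACY^2=1
\end{equation}
gives two lattice points
\begin{equation}\label{points}
P_{\pm}=c-LCY^2e\pm LXYv\qquad\text{with}\qquad f(P_+)=f(P_-).
\end{equation}
They are distinct when $LXY\neq0$, because $L\neq0$ forces $v\neq0$.

\begin{exam}
Take $f=x^3+2y^3+x$ and $c=e=(0,1)$. Then $v=(6,-1)$ and $(L,A,C)=(-12,-6,214)$. Equation \eqref{pell} is $X^2-1284Y^2=1$, and the solution $(215,6)$ gives
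\[
f(-92880,\,107929)=f(92880,\,76969).
\]
\end{exam}

There is enough freedom in $c$ and $e$ to make \eqref{pell} a Pell equation and also to prescribe the direction of the points \eqref{points}. We use the standard fact that the Hessian of a binary form vanishes identically only if the form is a constant multiple of a power of a linear form.

\begin{thm}\label{sector}
Let $f\in\Q[x,y]$ be a cubic polynomial whose leading form $F$ is not a constant multiple of the cube of a linear form. Let $\Sigma\subset\R^2$ be a non-empty open cone. Then there are pairs of distinct points $P_+,P_-\in\Sigma\cap\Z^2$, both arbitrarily far from the origin, with $f(P_+)=f(P_-)$.
\end{thm}

\begin{proof}
The Hessian $H=F_{xx}F_{yy}-F_{xy}^2$ is not identically zero. It is the Jacobian determinant of the map $(F_y,-F_x)$, which is therefore dominant. So we can choose $z\in\Sigma\cap\Z^2$ such that
\[
H(z)\neq0\quad\text{and}\quad F(w)\neq0,\qquad\text{where } w=(F_y(z),-F_x(z)).
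\]
The quadratic form $q=D_wF$ vanishes at $z$. Its gradient there is the image of $w$ under the Hessian matrix of $F$ at $z$, so it is non-zero. Thus $q$ has a simple zero, and is non-degenerate.

The linear form $\lambda(u)=D_uq(z)$ is non-zero, and $\lambda(z)=2q(z)=0$. Choose $u\in\R^2$ with $\lambda(u)F(w)<0$ and put $e=z+\varepsilon u$. Then
\[
\lambda(e)=\varepsilon\lambda(u),\qquad q(e)=\varepsilon\lambda(u)+\varepsilon^2q(u).
\]
Fix $\varepsilon>0$ so small that
\[
\lambda(e)F(w)<0,\qquad q(e)F(w)<0,\qquad e\pm\sqrt{-q(e)/F(w)}\;w\in\Sigma.
\]
Now take $c=Nz$ in \eqref{data}, allowing $e$ to be real for the moment. As $N\to\infty$,
\[
v/N^2\to w,\qquad L/N^3\to\lambda(e),\qquad A/N^2\to q(e),\qquad C/N^6\to F(w).
\]
We may therefore fix a positive integer $N$ for which the quadratic form $D_vF$ is non-degenerate and
\begin{equation}\label{open}
LC<0,\qquad AC<0,\qquad e\pm\sqrt{-A/C}\;v\in\Sigma.
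\end{equation}

With $c$ and $v$ fixed, the vectors $e$ satisfying \eqref{open} form a non-empty open cone. Let $e_0,e_1$ be independent lattice points in a convex open subcone. The polynomial $-C\,D_vF(e_0+ne_1)\in\Z[n]$ is quadratic with non-zero discriminant, so it is not the square of a polynomial. Consequently its value at some integer $n\geq0$ is not a perfect square. Replace $e$ by $e_0+ne_1$.

Now $-AC$ is a positive non-square integer, and \eqref{pell} has solutions with $X,Y\to+\infty$. Along them $X/Y\to\sqrt{-AC}$, so the two vectors $P_\pm/Y^2$ tend to the two vectors
\[
-LC\left(e\pm\sqrt{-A/C}\;v\right)
\]
in some order. By \eqref{open} these lie in $\Sigma$, which we may assume does not contain the origin. The theorem follows.
\end{proof}

\begin{rem}
For $f=g(x)+g(y)$ and $\Sigma=\{0<y<x<2y\}$ we recover the theorem of Dubickas and Novikas. The hypothesis on $F$ cannot be dropped, since $x^3+y$ is injective on the lattice points with $0<y<x$.
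\end{rem}

In the whole plane the excluded polynomials cause no trouble, because for them we can arrange that $A=0$.

\begin{thm}\label{integers}
No polynomial in $\Q[x,y]$ of degree at most three is injective on $\Z\times\Z$. The least degree of a polynomial injection $\Z\times\Z\to\Z$ is four.
\end{thm}

\begin{proof}
Let $f\in\Z[x,y]$ have degree at most three. By Theorem~\ref{sector} and a unimodular change of variables, we may assume that $F=\gamma x^3$, where possibly $\gamma=0$. Then $f_{xy}$ and $f_{yy}$ are constants. With $e=(0,1)$ in \eqref{data} we get
\[
A=0,\qquad L=f_{xy}f_y(c)-f_{yy}f_x(c).
\]
If $L\neq0$ for some $c\in\Z^2$, then \eqref{points} with $X=Y=1$ shows that $f$ is not injective.

Suppose that $L$ vanishes identically in $c$. This says that $D_uf=0$ for the lattice vector $u=(-f_{yy},f_{xy})$. If $u\neq0$, then $f(u)=f(0,0)$. If $u=0$, then $f=g(x)+my$ with $g\in\Z[x]$ and $m\in\Z$. For $m=0$ this is plainly not injective. For $m\neq0$ it takes the same value at $(0,0)$ and at the lattice point $\bigl(m,(g(0)-g(m))/m\bigr)$.

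It remains to recall an injection of degree four. The map $x\mapsto 2x^2+x$ sends $\Z$ injectively into the non-negative integers. For integers $U,V\geq0$ the number $(U+V)^2+U$ lies in $[(U+V)^2,(U+V+1)^2)$, so it determines $U+V$ and then $U$. Hence
\[
(2x^2+x+2y^2+y)^2+2x^2+x
\]
is injective on $\Z\times\Z$.
\end{proof}

\section{Second construction}\label{sec3}

Over a field we can go one degree further. Let $k$ be a field of characteristic zero and let $f\in k[x,y]$ have degree at most four. Now $F$ denotes the homogeneous part of degree four, which may again be zero. For $c,e\in k^2$ and $v=(f_y(c),-f_x(c))$, write
\[
D_vf(c+se)=Ls+As^2+Bs^3,\qquad \tfrac16D_v^3f(c+se)=C+Ms.
\]
We shall need the values
\[
L=D_eD_vf(c),\qquad B=D_vF(e),\qquad M=D_eF(v).
\]
Thus $B$ and $M$ are the coefficients of $\alpha^3\beta$ and $\alpha\beta^3$ in $F(\alpha e+\beta v)$. On putting $t=ms$ in \eqref{odd} we find
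\begin{multline}\label{quad}
f(c+se+msv)-f(c+se-msv)\\
=2ms^2\left(L+(A+Cm^2)s+(B+Mm^2)s^2\right).
\end{multline}
The last factor has a non-zero root in $k$ if one of its two outer coefficients vanishes and the other two coefficients do not. This gives two ways to proceed.

\begin{lem}\label{two}
The polynomial $f$ is not injective on $k^2$ if, for some $c,e\in k^2$, either
\begin{enumerate}
\item[(i)] $L=0$ and $M\neq0$, or
\item[(ii)] $L\neq0$ and $B=M=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $v\neq0$. If $C=0$, then $f(c+v)=f(c-v)$ by \eqref{odd}. If $C\neq0$, choose $m\in k^*$ with $A+Cm^2\neq0$ and, in case (i), also with $B+Mm^2\neq0$. Then \eqref{quad} vanishes at
\[
s=-\frac{A+Cm^2}{B+Mm^2}\quad\text{in case (i)},\qquad s=-\frac{L}{A+Cm^2}\quad\text{in case (ii)},
\]
and $msv\neq0$.
\end{proof}

The polynomials to which we cannot apply the lemma will be controlled by the following consequence of L\"uroth's theorem \cite[Theorems 3 and 4]{Sch}.
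\begin{quote}
$(*)$ If $f,G\in k[x,y]$, $f$ is not constant, and $f_yG_x-f_xG_y=0$, then $f,G\in k[p]$ for some $p\in k[x,y]$.
\end{quote}
Indeed, $f$ and $G$ are then algebraically dependent. The field $k(f,G)$ has transcendence degree one and contains a non-constant polynomial, so it equals $k(p)$ for a polynomial $p$. Finally, $k(p)\cap k[x,y]=k[p]$.

\begin{thm}\label{fields}
Let $k$ be a field of characteristic zero. No polynomial in $k[x,y]$ of degree at most four is injective on $k\times k$. In particular, a polynomial injection $\Q\times\Q\to\Q$ has degree at least five.
\end{thm}

\begin{proof}
We use induction on $\deg f$, the case $\deg f\leq1$ being clear. There are three cases, according to the shape of $F$.

\smallskip
\noindent\emph{Case 1: $F$ is not a constant multiple of a square.} Take
\[
e=\bigl(D_vf_y(c),\,-D_vf_x(c)\bigr),
\]
so that $L=0$. As functions of $c=(x,y)$, the coordinates of $v$ and $e$ are polynomials of degree at most $3$ and $5$ respectively. Hence $M$ is a polynomial in $c$ of degree at most $14$. By Lemma~\ref{two}(i) it is enough to show that this polynomial is not zero.

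Its part of degree $14$ is found by replacing $f$ with $F$. This replaces $v$ with $w=(F_y(c),-F_x(c))$. By Euler's relations
\[
3F_x=xF_{xx}+yF_{xy},\qquad 3F_y=xF_{xy}+yF_{yy},
\]
it replaces $e$ with $-\frac13H(c)\,c$, where $H$ is the Hessian of $F$. So the part of degree $14$ is
\[
-\tfrac13H(c)\,D_cF(w).
\]
Here $H\neq0$, because $F$ is not a multiple of a fourth power.

Suppose that $D_cF(w)=0$ for all $c$. When $F(c)\neq0$ the vectors $c,w$ form a basis, since $\det(c,w)=-4F(c)$. As $D_wF(c)=0$ too, the form $F(\alpha c+\beta w)$ is even in $\beta$. Thus $F$ is preserved by the reflection which fixes $c$ and negates $w$. This reflection induces an involution of $\PP^1$ with fixed points $[c]$ and $[w]$, and varying $c$ gives infinitely many such involutions. They all permute the roots of $F$ in $\PP^1(\overline{k})$, so there are at most two distinct roots. There are exactly two, since $H\neq0$. An involution fixing the non-root $[c]$ cannot fix both of them, so it exchanges them. They therefore have the same multiplicity, and $F$ is a multiple of a square. This is a contradiction.

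\smallskip
\noindent\emph{Case 2: $F=\gamma Q^2$, with $\gamma\neq0$ and $Q$ a non-degenerate quadratic form over $k$.} After a linear change of variables, $Q=x^2+\delta y^2$ with $\delta\neq0$. Take $e=(\delta f_x(c),f_y(c))$. This vector is orthogonal to $v$ with respect to $Q$, so $F(\alpha e+\beta v)$ is even in $\beta$ and $B=M=0$. Moreover,
\[
2L=(f_yG_x-f_xG_y)(c),\qquad\text{where } G=\delta f_x^2+f_y^2.
\]
If this is non-zero for some $c$, then Lemma~\ref{two}(ii) applies. Otherwise $(*)$ gives $f,G\in k[p]$. The leading form of $G$ is $16\gamma^2\delta Q^3$, so $\deg p$ divides both $4$ and $6$. By induction $p$ is not injective, and hence neither is $f$.

\smallskip
\noindent\emph{Case 3: $F$ is a constant multiple, possibly zero, of a fourth power.} We may assume that $F=\gamma x^4$. With $e=(0,1)$ we have
\[
B=M=0,\qquad L=(f_yf_{xy}-f_xf_{yy})(c).
\]
Again either Lemma~\ref{two}(ii) applies, or $(*)$ gives $f,f_y\in k[p]$. If $\deg p<\deg f$, we conclude by induction. If $\deg p=\deg f$, then $f_y$ is constant, since it lies in $k[p]$ and has smaller degree than $p$. So $f=g(x)+my$ with $m\in k$, and this is not injective.
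\end{proof}

\begin{rem}
The quartic displayed in the proof of Theorem~\ref{integers} falls under Case~2. It shows that Theorem~\ref{fields} has no analogue for integer points.
\end{rem}

\section{Third construction}\label{sec4}

A third variable allows one more coefficient to be removed. Let $f\in k[x,y,z]$ have degree five, with homogeneous parts $f_0,\dots,f_5$. For $a,b\in k^3$ we have
\[
f\bigl(s(a+b)\bigr)-f\bigl(s(a-b)\bigr)=\sum_{j=1}^{5}\varphi_js^j,\qquad \varphi_j=f_j(a+b)-f_j(a-b).
\]
The conditions $\varphi_1=\varphi_2=\varphi_3=0$ are
\begin{equation}\label{Z}
f_1(b)=0,\qquad D_bf_2(a)=0,\qquad D_bf_3(a)+f_3(b)=0.
\end{equation}
Let $Z$ be the variety that they define in $\PP^5\setminus\{b=0\}$. A point of $Z(k)$ with $\varphi_4\varphi_5\neq0$ gives, on taking $s=-\varphi_4/\varphi_5$, two distinct points of $k^3$ at which $f$ has the same value.

Assume that $f_1\neq0$ and that $f_2$ is non-degenerate. Then $(a:b)\mapsto[b]$ maps $Z$ to the line $\{f_1=0\}\cong\PP^1$. For each $b\neq0$ the second equation in \eqref{Z} confines $a$ to a two-dimensional space $b^\perp$. The fibre over $[b]$ consists of the points $(a:tb)$ with $t\neq0$ on the conic
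\begin{equation}\label{conic}
D_bf_3(a)+f_3(b)\,t^2=0,\qquad (a:t)\in\PP(b^\perp\oplus k).
\end{equation}
The discriminant of the quadratic form $D_bf_3$ on $b^\perp$ is the determinant of its matrix bordered by the coefficients of $D_bf_2$. This has degree four in $b$. So the discriminant $\Delta$ of \eqref{conic} is a form of degree $4+3=7$ on $\PP^1$.

\begin{exam}\label{seven}
Take $f_1=z$, $f_2=x^2+y^2+z^2$ and $f_3=x^3+2y^3+(x+y)z^2$. With $b=(p,q,0)$ and $a=(-q\alpha,p\alpha,\beta)$, the conic \eqref{conic} becomes
\[
3pq(2p+q)\,\alpha^2+(p+q)\,\beta^2+(p^3+2q^3)\,t^2=0.
\]
Here $\Delta$ has seven distinct roots.
\end{exam}

When $\Delta$ has distinct roots, $Z$ is a dense open subset of a smooth conic bundle over $\PP^1$ with seven singular geometric fibres, that is, a conic bundle of degree one. Koll\'ar and Mella \cite[Theorem 7]{KoMe} proved that every such surface over a field of characteristic different from two is unirational over that field. This leads to the following result.

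\begin{thm}\label{quintic}
Let $k$ be a field of characteristic zero. The space of polynomials of degree at most five in three variables has a dense Zariski open subset, none of whose $k$-points is injective on $k^3$.
\end{thm}

\begin{proof}
The conditions that $f_1\neq0$, that $f_2$ is non-degenerate and that $\Delta$ has distinct roots are open, and by Example~\ref{seven} they can be satisfied. Under these conditions $Z$ is geometrically irreducible and $Z(k)$ is Zariski dense in it. So $f$ fails to be injective as soon as $\varphi_4\varphi_5$ is non-zero at some geometric point of $Z$.

The polynomials $f$ with all these properties form a constructible set, and it suffices to show that this set is dense. Fix $f_1,f_2,f_3$ as above. A smooth conic \eqref{conic} is not contained in a union of two lines, so $Z$ has a geometric point at which $a$ and $b$ are independent. Then $a+b$ and $a-b$ are independent. At this point $\varphi_4$ and $\varphi_5$ are therefore non-zero linear functions of $f_4$ and $f_5$ respectively, and they do not vanish for general $f_4,f_5$.
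\end{proof}

\section{Final remarks}\label{sec5}

Theorem~\ref{integers} is sharp, but we do not know whether Theorem~\ref{fields} is. For a quintic in two variables the second factor in the analogue of \eqref{odd} defines a quartic surface, and the construction of Section~\ref{sec3} leaves a quadratic equation to be solved. Binary quintic forms $F$ with distinct roots are natural candidates for injections, since $F(x,y)=F(z,w)$ is then a surface of general type. We also do not know whether Theorem~\ref{quintic} holds for every quintic.

Let $d(n)$ be the least degree of a polynomial injection $\Z^n\to\Z$. Counting values gives $d(n)\geq n$. Substituting $2x_i^2+x_i$ into the $n$-dimensional Cantor polynomial gives $d(n)\leq2n$. Theorem~\ref{integers} says that the upper bound is attained for $n=2$, and it would be interesting to know whether $d(n)=2n$ for all $n\geq2$.

\end{document}
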